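# The domain of attraction of a self-similar Markov process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertoin and Kortchemski gave conditions under which a Markov chain on the positive integers rescales to a self-similar Markov process until it reaches zero. They left open what happens afterwards. We solve this problem for irreducible chains, in any dimension. A chain that converges away from the origin, to a process that hits the origin, converges globally if and only if its hitting times of one state are tight and its invariant measure varies regularly with index below the time-scaling exponent. No moment assumption is needed. Under a moment assumption we determine the limit from the jumps out of finitely many states. On the half-line, the possible limits are exactly the absorbed process and its self-similar recurrent extensions.

## 1. Introduction

Let $X$ be a Markov chain on $\mathbb N$, and let $(a_n)$ vary regularly with index $\gamma>0$. Let $\xi$ be a Lévy process with generator $\mathcal A$, Lévy measure $\Pi$ having no atoms at $\pm1$, and $\Psi(q)=\log \mathbf Ee^{q\xi_1}$. Assumptions (A1) and (A2) of Bertoin and Kortchemski [BK] amount to

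$$a_n\,\mathbb E_n\big[F(\log (X_1/n))-F(0)\big]\to\mathcal AF(0)\tag{1}$$

for every smooth $F$ that is constant near $+\infty$ and near $-\infty$. Their assumption (A3), with exponent $p>0$, is

$$\limsup_n a_n\mathbb E_n[(X_1/n)^p;X_1>en]<\infty.$$

Let $Y$ be $e^\xi$ time-changed by the inverse of $\int_0^\cdot e^{\gamma\xi_u}du$. If $\xi$ drifts to $-\infty$, then $Y$ is absorbed at $0$ in finite time.

### Previous results

Extending Haas and Miermont [HM], Bertoin and Kortchemski proved that $X_{\lfloor a_nt\rfloor}/n$ converges to $Y$ under $\mathbb P_n$ in three cases:

- $Y$ never hits $0$;
- (A3) holds and the chain is stopped on a finite set;
- a stronger moment condition holds that forces positive recurrence.

The case where the limit restarts from $0$ is the main open problem of [BK, §6]. Haas and Stephenson [HS] treated multitype non-increasing chains, which do not restart.

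The candidate limits were classified by Rivero [R1, R2] and Fitzsimmons [F]. The self-similar recurrent extensions of $Y$ form a family $Z^{(\beta)}$, indexed by the $\beta\in(0,\gamma)$ with $\Psi(\beta)\le0$. The process $Z^{(\beta)}$ leaves $0$ by jumps if $\Psi(\beta)<0$ and continuously if $\Psi(\beta)=0$. Its invariant measure, unique up to a constant, is $x^{\gamma-\beta-1}dx$.

Convergence through the origin was known for particular classes:

- birth-and-death chains [St], with a related Tauberian theory in [Ka];
- chains with asymptotically zero drift and Bessel limits ([L], [DKW, Ch. 4]);
- certain zero-drift walks in $\mathbb R^d$ [GMW];
- locally perturbed random walks ([IPP], [DIP], and the survey [P]).

The general criteria of [Y, PP] take information about excursions, or about exits from a neighbourhood of the singular point, as a hypothesis.

### New results on $\mathbb N$

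Let $\tau=\inf\{k\ge1:X_k=1\}$, and let $\mu(k)$ be the expected number of visits to $k$ in an excursion from $1$.

**Theorem A.** *Let $X$ be irreducible and satisfy (1), with $\xi$ drifting to $-\infty$. The following are equivalent.*

1. *Under $\mathbb P_n$, the process $(X_{\lfloor a_nt\rfloor}/n)_{t\ge0}$ converges in law in the Skorokhod space.*
2. *The laws of $\tau/a_n$ under $\mathbb P_n$ are tight, and $\mu([1,n])$ varies regularly with index $\gamma-\beta$ for some $\beta\in(0,\gamma]$.*
3. *The same laws are tight, and $\mathbb E_1[\tau\wedge n]$ varies regularly with index $1-\beta/\gamma$ for some $\beta\in(0,\gamma]$.*

*If $\beta=\gamma$, the limit is $Y$. Otherwise $\Psi(\beta)\le0$ and the limit is $Z^{(\beta)}$. Every $Z^{(\beta)}$ is the limit of such a chain.*

Now add (A3). Choose $k_0$ so that the sequence in (A3) is bounded for $n>k_0$. Put

$$\bar\nu(n)=\sum_{i\le k_0}\mu(i)\,\mathbb P_i(X_1>n),\qquad h(n)=\mathbb P_1\Big(\max_{k<\tau}X_k>n\Big).$$

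**Theorem B.** *In the setting of Theorem A, assume (A3) with exponent $p$. Then the tightness condition holds, so positive recurrence implies convergence to $Y$. Moreover:*

1. *Suppose $\xi$ is non-lattice and $\Psi(\theta)=0$ for some $0<\theta<\min(p,\gamma)$. A limit exists if and only if either $\bar\nu$ varies regularly with index $-\beta\in(-\theta,0)$, or $\bar\nu=o(h)$. The limits are $Z^{(\beta)}$ and $Z^{(\theta)}$ respectively. The second case holds whenever the jumps from $1,\dots,k_0$ have a moment of order greater than $\theta$.*
2. *Suppose $p>\gamma$ and $\Psi(\gamma)\le0$. A limit other than $Y$ exists if and only if $\bar\nu$ varies regularly with index $-\beta\in(-\gamma,0)$. It is then $Z^{(\beta)}$.*

These theorems answer Questions 6.4 and 6.6 of [BK] for irreducible chains. Section 7 answers Questions 6.1 and 6.2 negatively. Theorem 3 and Section 8 give convergence conditions for Questions 6.5 and 6.3. All these convergence results follow from the multidimensional theorems of Section 2.

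The resolvent description of an extension is classical [Ro], and resolvent convergence was used for perturbed stable processes and walks in [IP, DIP]. Here we express the resolvent at the singular point through the invariant measure, by identities that can be read in both directions. We control the scales between $1$ and $n$ by induction. The generator at $0$ is never computed.

## 2. The general theorems

### Setting

Let $E\ne\{0\}$ be a closed cone in $\mathbb R^d$. Write $E^*=E\setminus\{0\}$, $B_r=\{x\in E:|x|\le r\}$ and $f_r=f(\cdot/r)$. Let $D$ be the space of càdlàg paths in $E$, with the $J_1$ topology.

Let $S\subset E$ have finitely many points in each ball, with $\operatorname{dist}(x,S/r)\to0$ as $r\to\infty$ for each $x\in E$. Let $X$ be an irreducible chain on $S$ with kernel $P$. Let $a:[0,\infty)\to[1,\infty)$ vary regularly with index $\gamma>0$. We may take $a$ continuous and strictly increasing. Put

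$$X^r_t=X_{\lfloor a(r)t\rfloor}/r .$$

Fix $o\in S$ and define

$$\tau=\inf\{k\ge1:X_k=o\},\qquad T_r=\inf\{k\ge0:|X_k|>r\},\qquad \tau_F=\inf\{k\ge0:X_k\in F\},$$

$$\mu(f)=\mathbb E_o\sum_{k<\tau}f(X_k),\qquad v(r)=\mu(B_r),\qquad h(r)=\mathbb P_o(T_r<\tau).$$

For a recurrent chain, $\mu$ is the invariant measure.

Let $(Y,\mathbf P_x)_{x\in E^*}$ be a càdlàg strong Markov process such that $(cY_{c^{-\gamma}t})$ under $\mathbf P_x$ has law $\mathbf P_{cx}$. For a path $\omega$ let $\sigma_\varepsilon=\inf\{t:|\omega_t|<\varepsilon\}$. We assume $Y$ is absorbed at $0$ at time $\zeta=\lim_{\varepsilon\downarrow0}\sigma_\varepsilon\le\infty$.

Our standing hypothesis is convergence away from the origin. Limits in $r$ are taken along arbitrary sequences tending to infinity.

**(B)** If $y_r/r\to x\in E^*$, then for almost every $\varepsilon\in(0,|x|)$ the pair $(X^r_{\cdot\wedge\sigma_\varepsilon},\sigma_\varepsilon)$ under $\mathbb P_{y_r}$ converges in law in $D\times[0,\infty]$ to $(Y_{\cdot\wedge\sigma_\varepsilon},\sigma_\varepsilon)$ under $\mathbf P_x$.

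Say that $X$ *has a scaling limit* if $X^r$ converges in law in $D$ under $\mathbb P_{y_r}$ whenever $y_r/r\to x\in E^*$. Hypothesis (B) is necessary for a scaling limit that agrees with $Y$ until $\zeta$, because stopping at $\sigma_\varepsilon$ is continuous at a given path for all but countably many $\varepsilon$.

### When the origin is hit

Assume

**(H)** $\sup_{|x|=1}\mathbf P_x(\zeta>t)\to0$ as $t\to\infty$.

In dimension one this just says that $\zeta<\infty$ almost surely. Put

$$U_\lambda f(x)=\mathbf E_x\int_0^\zeta e^{-\lambda t}f(Y_t)\,dt,\qquad U=U_0,\qquad \mathbf e_\lambda(x)=\mathbf E_xe^{-\lambda\zeta},$$

with $Y\equiv0$ and $\zeta=0$ when $x=0$. Consider two conditions.

**(T)** The laws of $\tau/a(|y|)$ under $\mathbb P_y$, $y\in S$, are tight on $[0,\infty)$.

**(R)** There are $\rho\in[0,\gamma)$ and a measure $m$ on $E$, with $m(B_u)=u^\rho$ for $u>0$, such that $\mu(f_r)/v(r)\to m(f)$ for all $f\in C_c(E)$.

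On the half-line, (R) says that $v$ varies regularly with index $\rho<\gamma$.

**Theorem 1.** *Assume (B) and (H). The following are equivalent.*

- (a) *$X$ has a scaling limit.*
- (b) *(T) and (R) hold.*
- (c) *(T) holds and $X_{\lfloor a(r)\rfloor}/r$ converges in law under $\mathbb P_o$.*

*If $E=[0,\infty)$, they are also equivalent to:*

- (d) *(T) holds and $\mathbb E_o[\tau\wedge n]$ varies regularly with an index in $[0,1)$. This index is then $\rho/\gamma$.*

*Under these conditions, convergence also holds when $y_r/r\to0$. The limit $Z$ is self-similar, and is the unique Feller extension of $Y$ with invariant measure $m$. Its resolvent is given, for $f\in C_c(E)$, by*

$$R_\lambda f=U_\lambda f+\mathbf e_\lambda\,R_\lambda f(0),\qquad \lambda R_\lambda f(0)=\frac{m(f)-\lambda\, m(U_\lambda f)}{m(\mathbf e_\lambda)}.\tag{2}$$

*If $\rho=0$, then $Z$ is absorbed at $0$. If $\rho>0$, then $Z$ spends zero time at $0$, and*

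$$\mathbb P_o(\tau>a(r))\sim\frac{m(\mathbf e_1)}{\Gamma(\rho/\gamma)}\,\frac{v(r)}{a(r)}.\tag{3}$$

To verify (T) and (R) from the transition probabilities, we use one condition on the chain and two on $Y$.

**(J$_p$)** There is a finite set $K\ni o$ such that $\mathbb P_y(|X_1|>M|y|)\le CM^{-p}/a(|y|)$ for all $y\notin K$ and $M\ge2$.

**(M$_\theta$)** $\mathbf P_x(\sup_t|Y_t|>1)\le C|x|^\theta$.

**(C$_\theta$)** There are a nonzero Radon measure $m_*$ on $E^*$ and a function $\varphi\asymp|x|^\theta$, homogeneous of degree $\theta$, such that $Uf(x)/\varphi(x)\to m_*(f)$ as $x\to0$, for every $f\in C_c(E^*)$.

Condition (C$_\theta$) is a form of Cramér's estimate. The jumps from $K$ are unrestricted. Put

$$\nu=\sum_{y\in K}\mu(y)P(y,\cdot),\qquad \bar\nu(r)=\nu(B_r^c).$$

Write $\nu\in\mathrm{RV}(\beta,j)$ if $\bar\nu$ varies regularly with index $-\beta$ and $\nu(r\,\cdot)/\bar\nu(r)\to j$ vaguely on $E^*$.

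**Theorem 2.** *Assume (B), (H), (J$_p$) and (M$_\theta$), with $0<\theta<p$. Then (T) holds. Moreover:*

- (i) *If $\nu\in\mathrm{RV}(\beta,j)$ with $0<\beta<\theta$, then $X$ has a scaling limit, with $\rho=(\gamma-\beta)^+$. If $\beta<\gamma$, then $m\propto jU$, and $Z$ leaves $0$ by jumps with intensity proportional to $j$.*
- (ii) *If (C$_\theta$) holds and $\bar\nu=o(h)$, then $X$ has a scaling limit, with $\rho=(\gamma-\theta)^+$. If $\theta<\gamma$, then $m\propto m_*$, and $Z$ never jumps from $0$. Under (C$_\theta$), the condition $\bar\nu=o(h)$ holds if $\bar\nu(r)=O(r^{-q})$ for some $q>\theta$, or if $\bar\nu$ varies regularly with index at most $-\theta$.*
- (iii) *Conversely, assume (C$_\theta$) or $\theta\ge\gamma$. Every scaling limit with $\rho>0$ arises as in (i) or (ii). If (C$_\theta$) holds with $\theta<\gamma$, then $\rho=0$ is impossible.*

### When the origin is not hit

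**Theorem 3.** *Assume (B), and that $\zeta=\infty$ almost surely from every $x\in E^*$. Assume that $\mathbf P_x\Rightarrow\mathbf P_{0+}$ in $D$ as $x\to0$, where $\mathbf P_{0+}$ does not charge the zero path. Then $X^r\Rightarrow\mathbf P_{0+}$ under $\mathbb P_o$ if and only if $X_{T_r}/r$ is tight under $\mathbb P_o$ as $r\to\infty$.*

*If (J$_p$) holds and $\bar\nu(r)=O(r^{-p})$ for some $p>0$, then $X^r\Rightarrow\mathbf P_{0+}$ under $\mathbb P_{y_r}$ whenever $y_r/r\to0$.*

## 3. Preliminaries

We use Potter's bounds, Karamata's theorems and the characterization of regular variation from [BGT, Ch. 1]. The constants $c$ and $C$ may change from line to line.

"By compactness" refers to the following argument. A sequence with $|y_n|\to\infty$ has a subsequence along which $y_n/|y_n|$ converges, and (B) applies to it with $r=|y_n|$.

Write $g^r\rightsquigarrow g$ if $g^r(y_r)\to g(x)$ whenever $y_r/r\to x\in E$. This implies that $g$ is continuous, and that $g^r(y)-g(y/r)\to0$ uniformly on $S\cap B_{Mr}$ for each $M$.

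**Lemma 1.** *Under (B),*

$$\lim_{t\downarrow0}\limsup_{|y|\to\infty}\mathbb P_y\big(\exists k\le ta(|y|):|X_k-y|>|y|/2\big)=0.$$

*Consequently, for some $c_0>0$, all $y$ and all large $r$,*

$$\mathbb P_y(T_r<\tau)\le2\,\mathbb P_y(\tau>c_0a(r)),\qquad h(r)\le C\sum_{|z|>r/2}\frac{\mu(z)}{a(|z|)}.\tag{4}$$

*Proof.* The limit follows by compactness and the right-continuity of $Y$ at time $0$. Hence, given $X_{T_r}=z$, with probability at least $1/2$ the chain stays within distance $|z|/2$ of $z$ for $c_0a(|z|)$ steps. During these steps it avoids $o$, and the sum of $1/a(|X_k|)$ is at least $c_0a(|z|)/a(2|z|)\ge c$. Both inequalities follow. ∎

For $0<s\le1$, put

$$G_sf(y)=\mathbb E_y\sum_{k<\tau}s^kf(X_k),\qquad G=G_1,\qquad e_s(y)=\mathbb E_ys^\tau.$$

**Lemma 2.** *Assume (B), (H) and (T). If $y_r/r\to x\in E$, then $(X^r_{\cdot\wedge\tau/a(r)},\tau/a(r))\Rightarrow(Y,\zeta)$. Also*

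$$\sup_yG1_{B_r}(y)\le Ca(r),\qquad v(2r)-v(r)\le Ca(r)h(r).\tag{5}$$

*For $\lambda\ge0$, $s=e^{-\lambda/a(r)}$ and $f\in C_c(E)$, we have $G_sf_r/a(r)\rightsquigarrow U_\lambda f$ and $e_s\rightsquigarrow\mathbf e_\lambda$. These families are uniformly bounded.*

*Proof.* By (T) and (4), for each $\delta>0$,

$$\lim_{\varepsilon\to0}\limsup_{r\to\infty}\sup_{|y|\le\varepsilon r}\mathbb P_y\big(\tau>\delta a(r)\text{ or }T_{\delta r}<\tau\big)=0.$$

This settles the case $x=0$. For $x\ne0$, it shows that the rescaled path between $\sigma_\varepsilon$ and the visit to $o$ has negligible duration and size as $\varepsilon\to0$. The same holds for $Y$ between $\sigma_\varepsilon$ and $\zeta$. So (B) gives the convergence in law.

Choose $t$ with $\mathbb P_y(\tau>ta(|y|))\le1/2$ for all $y$. By the strong Markov property, the number of visits to $B_r$ before $\tau$ is stochastically dominated by $\lceil ta(r)\rceil$ times a geometric variable of parameter $1/2$. This gives the first bound in (5), and the uniform integrability needed for the last assertion. The second bound follows by stopping at $T_r$. ∎

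**Lemma 3.** *Suppose that for every $\delta>0$ there are a finite set $F$ and $t<\infty$ such that $\mathbb P_y(\tau_F>ta(|y|))\le\delta$ for all $y$. Then (T) holds.*

*Proof.* Take $\delta=1/2$. The corresponding finite set is hit with probability at least $1/2$ from every state, so it is visited infinitely often. Thus $X$ is recurrent. For any finite $F$, the time needed to reach $o$ from $F$ is therefore tight, and (T) follows. ∎

## 4. Proof of Theorem 1

### 4.1 Identities

Assume (T). For $0<s<1$, let

$$\mathcal R_sf=(1-s)\sum_{k\ge0}s^kP^kf,\qquad w_s=G_s1(o)=\frac{1-e_s(o)}{1-s}.$$

If $s=e^{-\lambda/a(r)}$, then $\mathcal R_sf_r(y)=\int_0^\infty\lambda e^{-\lambda t}\,\mathbb E_yf(X^r_t)\,dt$. The strong Markov property at $\tau$ gives

$$\mathcal R_sf=(1-s)G_sf+e_s\,\mathcal R_sf(o),\qquad \mathcal R_sf(o)=G_sf(o)/w_s.\tag{6}$$

For finitely supported $f$, we also have

$$\mu(e_s)=sw_s,\qquad \mu(f)-sG_sf(o)=(1-s)\,\mu(G_sf)=(1-s)\,G_s(Gf)(o).\tag{7}$$

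Indeed, $\mu(e_s)=\mathbb E_o\sum_{k<\tau}s^{\tau-k}$. By the Markov property and summation of a geometric series, each of the last three expressions equals $\mathbb E_o\sum_{k<\tau}(1-s^{k+1})f(X_k)$.

Let $f\in C_c(E)$ and $s=e^{-\lambda/a(r)}$ with $\lambda>0$. Let $\chi$ be the indicator of $B_{Mr}^c$. Then

$$\mu(\chi e_s)+G_s\chi(o)+(1-s)\,\mu(\chi\,G_s|f_r|)\le Ca(r)h(Mr),\tag{8}$$

with $C$ independent of $M$ and $r$. To see this, note that only excursions with $T_{Mr}<\tau$ contribute. Each of the first two terms is at most $h(Mr)/(1-s)$. The third is at most $\mathbb E_o\sum_{T_{Mr}\le k<\tau}|f_r|(X_k)$, to which (5) applies.

### 4.2 Condition (b) implies convergence

Since $\rho<\gamma$, summing (4) over dyadic shells gives

$$h(r)\le Cv(r)/a(r).\tag{9}$$

Hence the right side of (8), divided by $v(r)$, has upper limit $O(M^{\rho-\gamma})$.

We may therefore combine (R) with Lemma 2 on $B_{Mr}$, and then let $M\to\infty$. By (6) and (7), with $s=e^{-\lambda/a(r)}$,

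$$\frac{w_s}{v(r)}\to m(\mathbf e_\lambda)\in(0,\infty),\qquad \mathcal R_sf_r(o)\to\kappa_\lambda(f):=\frac{m(f)-\lambda m(U_\lambda f)}{m(\mathbf e_\lambda)}.\tag{10}$$

The bound on $G_s\chi(o)$ in (8) gives tightness, so $\kappa_\lambda$ is a probability measure. Replacing $r$ by the solution $r'$ of $a(r')=a(r)/\lambda$ shows that $\kappa_\lambda$ is the image of $\kappa_1$ under $x\mapsto\lambda^{-1/\gamma}x$.

Define $R_\lambda$ by (2). Then $\lambda R_\lambda$ is a Markov kernel, and (6) gives $\mathcal R_sf_r\rightsquigarrow\lambda R_\lambda f$. If $|y_r|/r\to\infty$, Lemma 1 gives $\mathcal R_sf_r(y_r)\to0$. A subsequence argument now shows that $R_\lambda f\in C_0(E)$ and

$$\sup_{y\in S}\big|\mathcal R_sf_r(y)-\lambda R_\lambda f(y/r)\big|\to0.\tag{11}$$

By density this holds for all $f\in C_0(E)$.

The operators $V_s=(I-sP)^{-1}$ satisfy $sV_s-s'V_{s'}=(s-s')V_sV_{s'}$. By (11), the family $(R_\lambda)$ therefore satisfies the resolvent equation.

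Moreover $\lambda R_\lambda f\to f$ pointwise as $\lambda\to\infty$. At $x\ne0$ this follows from right-continuity of $Y$, and at $0$ from the scaling of $\kappa_\lambda$. Thus no nonzero finite signed measure annihilates the common range of the $R_\lambda$, so that range is dense. By the Hille–Yosida theorem, $(R_\lambda)$ is the resolvent of a conservative Feller process $Z$. Call its generator $\mathcal L$.

Let $g=R_1f$, and let $g^r=\mathcal R_sf_r$ with $s=e^{-1/a(r)}$. Then

$$a(r)(P-I)g^r=\frac{a(r)(1-s)}s\,(g^r-f_r).$$

So $g^r$ and $a(r)(P-I)g^r$ converge to $g$ and $g-f=\mathcal Lg$, uniformly in the sense of (11). This is the hypothesis of the approximation theorem for Markov chains [EK, Theorems 1.6.5 and 4.2.12]. It yields $X^r\Rightarrow Z$ in $D$ whenever the starting points converge in $E$. This proves (a). It also proves (c), because a Feller process has no fixed jump times.

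The process $Z$ is self-similar because it is a scaling limit, and it extends $Y$ by (B). Formula (2) gives $\lambda mR_\lambda=m$ for all $\lambda>0$, so $m$ is invariant. Conversely, any Feller extension satisfies the first equation in (2), and integrating it against an invariant $m$ gives the second. This proves uniqueness.

If $\rho=0$, then $m=\delta_0=\kappa_\lambda$. If $\rho>0$, then $\kappa_\lambda\le m/m(\mathbf e_\lambda)$ has no atom at $0$. This proves the assertions about time spent at $0$.

### 4.3 Condition (a) implies (T)

The idea is that a chain which has descended to a much smaller scale has time for two attempts at reaching a finite set. This stops errors from accumulating across scales.

Fix $\delta\in(0,1/8]$. By (H), choose $t\ge1$ such that $\mathbf P_x(\zeta\ge t)<\delta/2$ for $|x|=1$. Put $n(y)=\lceil2ta(|y|)\rceil$. By (a) and compactness, there is $M\ge1$ such that, for large $|y|$,

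$$\mathbb P_y(|X_{n(y)}|>M|y|)\le\delta.$$

Choose $\varepsilon$ with $M\varepsilon<1/2$ and $4(M\varepsilon)^\gamma<1$. For large $|y|$, compactness and regular variation give

$$\mathbb P_y\big(\tau_{B_{\varepsilon|y|}}>ta(|y|)\big)\le\delta,\qquad ta(|y|)+2\lceil2ta(M\varepsilon|y|)\rceil\le n(y).$$

Let $F=S\cap B_R$, with $R\ge1$ so large that these three inequalities hold outside $F$. We claim that

$$q(y):=\mathbb P_y(\tau_F>n(y))\le4\delta\quad\text{for all }y.$$

This is trivial on $F$. Let $y\notin F$, and assume the claim on $B_{|y|/2}$.

Run the chain until it enters $B_{\varepsilon|y|}$, at a point $z$. Run it for $n(z)$ more steps, arriving at $z'$, and then for $n(z')$ more steps. If $\tau_F>n(y)$, one of the following occurs:

- the first stage takes more than $ta(|y|)$ steps;
- $z\notin F$ and $|z'|>M|z|$;
- $|z'|\le M\varepsilon|y|$, and both later stages miss $F$.

By the strong Markov property, $q(y)\le2\delta+(4\delta)^2\le4\delta$. The claim follows by induction over dyadic shells. Lemma 3 gives (T).

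### 4.4 Each of (a) and (c) implies (R)

In both cases (T) holds. Put $s=e^{-1/a(r)}$. We first show that there is a probability measure $\kappa$ with

$$\mathcal R_sf_r(o)\to\kappa(f)\quad\text{for all }f\in C_b(E).\tag{12}$$

Under (c), regular variation of $a$ shows that $X^r_t$ converges in law for each $t>0$, and (12) follows by integration.

Under (a), take $y_r/r\to x\ne0$. The laws $\mathcal R_s(y_r,r\,\cdot)$ converge weakly, and $e_s(y_r)\to\mathbf e_1(x)>0$. By (6) and Lemma 2, $\mathcal R_sf_r(o)$ converges for $f\in C_c(E)$. Tightness follows from $\mathcal R_s(o,\cdot)\le\mathcal R_s(y_r,\cdot)/e_s(y_r)$. This proves (12).

Let $\phi(q)=1-\mathbb E_oe^{-q\tau}$. Fix $\lambda\in(0,1)$ and put $u=s^\lambda$. Since $G_se_u(o)=\mathbb E_o\sum_{k<\tau}s^ku^{\tau-k}$, formula (6) gives

$$\mathcal R_se_u(o)=\frac{u(1-s)}{u-s}\left(1-\frac{\phi(\lambda/a(r))}{\phi(1/a(r))}\right).$$

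The left side tends to $\kappa(\mathbf e_\lambda)\in(0,1]$ by (12) and Lemma 2. Therefore

$$\lim_{q\downarrow0}\frac{\phi(\lambda q)}{\phi(q)}=1-(1-\lambda)\kappa(\mathbf e_\lambda)\in[\lambda,1).$$

So $\phi$ varies regularly at $0$, with an index $\alpha\in(0,1]$. Hence $w(r):=w_s\sim a(r)\phi(1/a(r))$ varies regularly with index $\rho=\gamma(1-\alpha)\in[0,\gamma)$.

Now use the last expression in (7). For $f\in C_c(E)$,

$$\frac{\mu(f_r)}{w(r)}=s\,\mathcal R_sf_r(o)+(1-s)\,\mathcal R_s(Gf_r)(o)\to\kappa(f+Uf)=:m'(f).$$

The Radon measure $m'$ is nonzero. Regular variation of $w$ gives $m'(f_c)=c^\rho m'(f)$ for $c>0$. Thus $m'(B_c)=c^\rho m'(B_1)$, with $m'(B_1)>0$, and spheres are $m'$-null. Consequently $v(r)/w(r)\to m'(B_1)$, and (R) holds.

If $\rho>0$, Karamata's Tauberian theorem gives $\mathbb P_o(\tau>t)\sim\phi(1/t)/\Gamma(1-\alpha)$. With (10), this proves (3).

### 4.5 The half-line

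We have $\phi(q)/q=\int_0^\infty e^{-qt}\mathbb P_o(\tau>t)\,dt$. So $\mathbb E_o[\tau\wedge n]$ varies regularly with index $1-\alpha$ if and only if $\phi$ does so with index $\alpha$. By §4.4, (a) implies (d).

Assume (d), and keep the notation $w$ and $\rho=\gamma(1-\alpha)$. By (T), $e_s\ge c$ on $B_r$. Hence (7) gives $v\le Cw$. Also (4) gives $h\le Cw/a$.

Thus the measures $\mu(r\,\cdot)/w(r)$ are vaguely relatively compact, and every limit point $m'$ satisfies $m'(B_u)\le Cu^\rho$. By (7), (8) and Lemma 2,

$$m'(\mathbf e_\lambda)=\lim w_{s^\lambda}/w_s=\lambda^{\alpha-1}\qquad(\lambda>0).$$

If $\alpha=1$, this forces $m'=\delta_0$, because $\mathbf e_\lambda(x)$ is strictly decreasing in $\lambda$ for $x\neq0$.

Suppose $\alpha<1$. Let $I$ have the law of $\zeta$ under $\mathbf P_1$, so that $\mathbf e_\lambda(x)=\mathbf Ee^{-\lambda x^\gamma I}$. The function $\psi(u)=e^{-(1-\alpha)u}m'(B_{e^{u/\gamma}})$ is bounded. Laplace inversion gives

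$$\mathbf E\big[I^{\alpha-1}\psi(u-\log I)\big]=1/\Gamma(2-\alpha)\qquad(u\in\mathbb R).$$

By Lamperti's representation, $I$ is the exponential functional of a possibly killed Lévy process. Patie and Savov [PS, §2.2] prove that, for $0<\operatorname{Re}z<1$,

$$\mathbf EI^{z-1}=c\,\Gamma(z)\,W_-(1-z)/W_+(z),$$

where $c>0$ and the Bernstein-gamma functions $W_\pm$ are holomorphic and zero-free on $\operatorname{Re}z>0$.

So the finite measure $\mathbf E[I^{\alpha-1};\log I\in\cdot]$ has a nowhere vanishing Fourier transform. Convolve it with a Gaussian density. By Wiener's theorem, the translates of the resulting function span a dense subspace of $L^1$. Hence $\psi=1/(\Gamma(2-\alpha)\mathbf EI^{\alpha-1})$ almost everywhere.

In both cases the limit point is unique and satisfies $m'(B_u)=cu^\rho$ with $c>0$. This gives (R). ∎

## 5. Proof of Theorem 2

The hypotheses of Theorem 2 are in force throughout this section.

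### 5.1 Four lemmas

**Lemma 4.** *Condition (T) holds. For each $q\in(0,\theta)$ there is a finite set $F\supset K$ such that $\mathbb P_y(T_r<\tau_F)\le C(|y|/r)^q$ for all $y$ and $r$.*

*Proof.* Fix $\varepsilon<1<L$ and $t>0$. For the chain started at $y$, let

$$\varsigma=\inf\{k:|X_k|\notin[\varepsilon|y|,L|y|]\}\wedge\lceil ta(|y|)\rceil,\qquad W=|X_\varsigma|/|y|.$$

By compactness and (M$_\theta$),

$$\limsup_{|y|\to\infty}\mathbb P_y(W>M)\le CM^{-\theta}\qquad(M\ge L),$$

with $C$ independent of $\varepsilon,L,t$. By (J$_p$) and a union bound, $\mathbb P_y(W>M)\le C(\varepsilon,L,t)M^{-p}$ for $M\ge2L$ and large $|y|$. The second bound justifies the reverse Fatou lemma, which gives

$$\limsup_{|y|\to\infty}\mathbb E_yW^q\le\varepsilon^q+L^q\sup_{|x|=1}\mathbf P_x(\zeta\ge t)+CL^{q-\theta}.$$

Choose $\varepsilon$ and $L$, and then $t$, to make the right side smaller than $1/2$. Take $F=S\cap B_R\supset K$, with $R\ge1$, such that $\mathbb E_yW^q\le1/2$ outside $F$.

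Iterate $\varsigma$ to obtain positions $y_0=y,y_1,\dots$, and let $N$ be the first index with $y_N\in F$. Then $\mathbb E[|y_i|^q;i\le N]\le2^{-i}|y|^q$. By Markov's inequality, outside an event of probability $CM^{-q}$,

$$|y_i|\le M2^{-i/(2q)}|y|\quad\text{for all }i\le N.$$

When these bounds hold, $N$ is finite and the chain stays in $B_{LM|y|}$ before $\tau_F$. Potter's bounds then give

$$\tau_F\le(t+1)\sum_{i<N}a(|y_i|)\le Ca(M|y|).$$

Lemma 3 gives (T), and taking $M=r/(L|y|)$ gives the stated estimate. ∎

**Lemma 5.** *Let $u$ vary regularly with index $\rho'<\gamma$. Suppose $\mu(r\,\cdot)/u(r)$ converges vaguely on $E^*$ to $m'\ne0$. Then (R) holds with $\rho=\max(\rho',0)$. If $\rho'>0$, then $m\propto m'$.*

*Proof.* The measure $m'$ is homogeneous of degree $\rho'$, so it charges no sphere. Hence $v(2r)-v(r)\sim cu(r)$ with $c>0$. Sum over dyadic shells.

If $\rho'>0$, we get $v(r)\sim m'(B_1\setminus\{0\})u(r)$. Then $v(\varepsilon r)/v(r)\to\varepsilon^{\rho'}$, so no mass accumulates at $0$.

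If $\rho'\le0$, each of the shells $B_{2^{1-i}r}\setminus B_{2^{-i}r}$, $i\ge1$, contributes asymptotically at least $cu(r)$. So $v/u\to\infty$ and $v(2r)/v(r)\to1$. Thus (R) holds with $m=\delta_0$. ∎

Put $G^Kf(y)=\mathbb E_y\sum_{k<\tau_K}f(X_k)$. For $f\in C_c(E^*)$ and large $r$,

$$\mu(f_r)=\nu(G^Kf_r),\qquad G^Kf_r/a(r)\rightsquigarrow Uf.\tag{13}$$

The equality is the decomposition at the last visit to $K$. The convergence follows from Lemma 2, since $|Gf_r-G^Kf_r|\le\max_{z\in K}G|f_r|(z)=o(a(r))$.

**Lemma 6.** *Let $b$ vary regularly with index $-\beta$, where $0<\beta<\theta$. Suppose $\bar\nu=O(b)$ and $\nu(r\,\cdot)/b(r)\to j$ vaguely on $E^*$, where $j$ may be zero. Then $\mu(r\,\cdot)/(a(r)b(r))\to jU$ vaguely on $E^*$.*

*Proof.* Fix $q\in(\beta,\theta)$ and replace $K$ by the set $F$ of Lemma 4. This adds to $\nu$ a measure with tail $O(r^{-p})=o(b(r))$, so the hypotheses are unchanged.

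For $f\in C_c(E^*)$, Lemma 4 and (5) give

$$|G^Kf_r(y)|\le Ca(r)\min\{1,(|y|/r)^q\}.$$

Divide the equality in (13) by $a(r)b(r)$. By Karamata's theorem, the region $|y|\le\varepsilon r$ contributes $O(\varepsilon^{q-\beta})$ in the limit. The region $|y|>r/\varepsilon$ contributes $O(\varepsilon^\beta)$. On the remaining annulus, use the convergence in (13). Then let $\varepsilon\to0$. ∎

**Lemma 7.** *Suppose that, for some $p'<p$,*

$$h(r')\le C(r/r')^{p'}h(r)\qquad(1\le r'\le r).\tag{14}$$

*Then, for $M\ge2$ and $r\ge1$,*

$$\sum_{y\in B_r\setminus K}\mu(y)\,\mathbb P_y(|X_1|>Mr)\le CM^{-p}h(r).$$

*Proof.* By (J$_p$) and (5), the sum is at most

$$C(Mr)^{-p}\sum_{y\in B_r}\frac{\mu(y)|y|^p}{a(|y|)}\le C(Mr)^{-p}\Big(1+\sum_{1\le2^i\le r}2^{ip}h(2^i)\Big).$$

By (14), the last bracket is at most $Cr^ph(r)$. ∎

### 5.2 Part (i)

Apply Lemma 6 with $b=\bar\nu$, then Lemma 5 and Theorem 1. This gives the scaling limit, with $m\propto jU$ when $\beta<\gamma$.

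In that case the identity $U-\lambda UU_\lambda=U_\lambda$ and (2) give

$$\lambda R_\lambda f(0)=j(U_\lambda f)/j(U_\lambda1).$$

This is the resolvent of the extension with excursion measure $\int j(dx)\,\mathbf P_x$ and no sojourn at $0$.

### 5.3 Part (ii)

Assume (C$_\theta$). Scaling gives $m_*(f_c)=c^{\gamma-\theta}m_*(f)$. So we can fix a nonnegative $g\in C_c(E^*)$ that vanishes on $B_1$ and has $m_*(g)>0$.

**A lower bound for $h$.** By (5),

$$Gg_{L|y|}(y)\le Ca(L|y|)\,\mathbb P_y(T_{L|y|}<\tau).$$

Lemma 2 and (C$_\theta$) therefore give, for large $L$,

$$\liminf_{|y|\to\infty}\mathbb P_y(T_{L|y|}<\tau)\ge c\inf_{|x|=1/L}Ug(x)\ge c'L^{-\theta}.$$

Given $p'>\theta$, choose $L$ with $c'L^{-\theta}>L^{-p'}$. The strong Markov property at $T_r$ gives $h(Lr)\ge L^{-p'}h(r)$ for large $r$. Hence (14) holds for every $p'>\theta$. In particular,

$$h(r)\ge c(p')\,r^{-p'}\qquad(p'>\theta,\ r\ge1).\tag{15}$$

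This step uses no assumption on $\nu$.

**The two sufficient conditions.** If $\bar\nu(r)=O(r^{-q})$ with $q>\theta$, then (15) gives $\bar\nu=o(h)$.

Suppose instead that $\bar\nu$ varies regularly with index $-\beta\le-\theta$. Choose $\delta$ such that $Ug(x)\ge c|x|^\theta$ on $B_\delta$. We have $\mu(g_r)\le Ca(r)h(r)$. Restricting (13) to $\varepsilon r<|y|\le\delta r$ gives

$$\liminf_r\frac{h(r)}{\bar\nu(r)}\ge c\int_\varepsilon^\delta u^{\theta-\beta-1}du.$$

The right side diverges as $\varepsilon\to0$, so again $\bar\nu=o(h)$.

**Regular variation of $\mu$.** Assume $\bar\nu=o(h)$. Let $\eta_r$ be the law of $X_{T_r}/r$ under $\mathbb P_o(\cdot\mid T_r<\tau)$. By Lemma 7,

$$\eta_r(B_M^c)\le\bar\nu(r)/h(r)+CM^{-p}\qquad(M\ge2).$$

So $\eta_r$ is tight as $r\to\infty$. Every limit point $\eta$ is carried by $\{|x|\ge1\}$ and satisfies $\eta(B_M^c)\le CM^{-p}$.

Let $f\in C_c(E^*)$, and take $\varepsilon$ so small that $f$ vanishes on $B_\varepsilon$. Stop at $T_{\varepsilon r}$. Along any sequence for which $\eta_{\varepsilon r}\Rightarrow\eta$, Lemma 2 gives

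$$\frac{\mu(f_r)}{a(r)h(\varepsilon r)}\to\int Uf(\varepsilon x)\,\eta(dx).$$

Since $Uf$ is bounded, (C$_\theta$) implies $|Uf|\le C\varphi$ everywhere. Since $p>\theta$, the function $\varphi$ is uniformly integrable over all limit points $\eta$. Also $\eta(\varphi)\ge c$. Consequently

$$\int Uf(\varepsilon x)\,\eta(dx)=\varepsilon^\theta\eta(\varphi)\big(m_*(f)+o(1)\big)\qquad(\varepsilon\to0),$$

uniformly in $\eta$.

Apply this to $f$ and to $g$, take the ratio, and let $\varepsilon\to0$. We obtain

$$\mu(f_r)/\mu(g_r)\to m_*(f)/m_*(g).$$

Taking $f=g_c$ shows that $\mu(g_r)$ varies regularly with index $\gamma-\theta$. Lemma 5 and Theorem 1 give the scaling limit.

**No jumps from $0$.** Let $\theta<\gamma$ and $p'\in(\theta,p)$. Lemma 7 and (14) give, for $\varepsilon\le1/2$ and large $r$,

$$\sum_{y\in B_{\varepsilon r}\setminus K}\mu(y)\,\mathbb P_y(|X_1|>r)\le C\varepsilon^{p-p'}h(r).\tag{16}$$

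The expected number of excursions from $o$ begun by time $ta(r)$ is at most $e^t/\phi(1/a(r))$. This is $O(1/h(r))$ by (9) and (10). So under $\mathbb P_o$, a step from $B_{\varepsilon r}$ to $B_r^c$ occurs by that time with probability at most $o(1)+C\varepsilon^{p-p'}$.

The set of paths that jump from $\{|x|<\varepsilon\}$ to $\{|x|>1\}$ before time $t$ is open in $D$. Let $r\to\infty$ and then $\varepsilon\to0$. By scaling, $Z$ never jumps from $0$.

### 5.4 Part (iii)

Suppose a scaling limit exists, and put $\beta=\gamma-\rho$ and $b=v/a$. Under (C$_\theta$), (9) and (15) give $\beta\le\theta$. This excludes $\rho=0$ when $\theta<\gamma$.

Now let $\rho>0$. Under either hypothesis of (iii), $\beta\le\theta<p$. By (5) and (9), $h\asymp b$. Hence (14) and (16) hold for $p'\in(\beta,p)$.

Let $\mathbf Q$ be the law of $Z$ started at $0$, and let $T$ be its exit time from $B_1$. The variable $\sup|Z|$ is positive and has a scale-invariant law, so it is infinite. Thus $T<\infty$.

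The positions just before and at the exit from $B_u$ are continuous functionals at a given unbounded path, for all but countably many $u$. By Fubini's theorem and scaling, they are $\mathbf Q$-almost surely continuous for $u=1$. So, under $\mathbb P_o$,

$$(X_{T_r-1},X_{T_r})/r\Rightarrow(Z_{T-},Z_T).$$

Decomposition into excursions gives, for $|y|\le r<|z|$,

$$\mathbb P_o(X_{T_r-1}=y,\,X_{T_r}=z)=\frac{\mu^{(r)}(y)P(y,z)}{h(r)},$$

where $\mu^{(r)}(y)=\mathbb E_o\#\{k<\tau\wedge T_r:X_k=y\}$ increases to $\mu(y)$. By (16), the states $y\in B_{\varepsilon r}\setminus K$ contribute at most $C\varepsilon^{p-p'}$. Letting $r\to\infty$ and then $\varepsilon\to0$, we obtain for $f\in C_b(E)$

$$\frac{\nu(f_r1_{B_r^c})}{h(r)}\to\mathbf Q\big[f(Z_T);Z_{T-}=0\big].\tag{17}$$

Suppose $\mathbf Q(Z_{T-}=0)>0$. Then $\bar\nu\asymp b$. By (17), $\bar\nu(ur)/\bar\nu(r)$ has a positive limit for all but countably many $u>1$. So $\bar\nu$ varies regularly, necessarily with index $-\beta$. By (17) and rescaling, $\nu\in\mathrm{RV}(\beta,j)$ for some $j$. If $\beta=\theta$, then $\theta<\gamma$, so (C$_\theta$) holds and §5.3 gives $\bar\nu=o(h)$, a contradiction. Hence $\beta<\theta$, which is case (i).

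Suppose $\mathbf Q(Z_{T-}=0)=0$. Then $\bar\nu=o(h)$. If $\beta<\theta$, Lemma 6 with $j=0$ gives $m(E^*)=0$, contradicting $\rho>0$. Hence $\theta=\beta<\gamma$, so (C$_\theta$) holds, which is case (ii). ∎

## 6. Proof of Theorem 3

Since $\zeta=\infty$, (B) gives $X^r\Rightarrow\mathbf P_x$ whenever $y_r/r\to x\ne0$.

**An occupation bound.** Let $b:[0,\infty)\to[1,\infty)$ be increasing and regularly varying with index $q>0$. We claim that

$$A(r):=\max_y\mathbb E_y\sum_{k<T_r}\frac{b(|X_k|)}{a(|X_k|)}=O(b(r)).\tag{18}$$

Note that $A(r)<\infty$, because $X$ is irreducible and balls are finite.

The law $\mathbf P_{0+}$ is self-similar. Under it, the time at which the path first leaves $0$ is finite and has a scale-invariant law, so it is zero. By scaling and the convergence $\mathbf P_x\Rightarrow\mathbf P_{0+}$,

$$\sup_{1\le|x|\le2}\mathbf P_x\Big(\sup_{u<t}|Y_u|\le2\Big)\to0\qquad(t\to\infty).$$

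Fix $\delta>0$ with $(1-\delta)2^q>1$. By compactness and $\zeta=\infty$, there are $t$ and $\varepsilon$ with the following property. For large $r$, from any point of $B_{2r}\setminus B_r$, with probability at least $1-\delta$ the chain leaves $B_{2r}$ within $ta(r)$ steps and before entering $B_{\varepsilon r}$.

Such an attempt, stopped when it succeeds or fails, contributes at most $Cb(r)$ to the sum in (18). Run the chain until $T_r$, make one attempt, and restart after a failure. This gives

$$A(2r)\le A(r)+Cb(r)+\delta A(2r).$$

Since $(1-\delta)b(2r)/b(r)\to(1-\delta)2^q>1$, iteration proves (18).

**The criterion.** Take $b=a$ in (18). Then $\max_y\mathbb E_yT_r=O(a(r))$. If $X^r$ converges, it is stochastically bounded on compact time intervals, so $X_{T_r}/r$ is tight.

Conversely, let $y_r/r\to0$ and suppose that

$$\lim_{\varepsilon\to0}\limsup_r\mathbb P_{y_r}\big(|X_{T_{\varepsilon r}}|>\sqrt\varepsilon\,r\big)=0.\tag{19}$$

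For $y_r=o$, this follows from tightness of $X_{T_r}/r$. Apart from the event in (19), every subsequential limit of the rescaled path after $T_{\varepsilon r}$ is a mixture of the laws $\mathbf P_x$ with $\varepsilon\le|x|\le\sqrt\varepsilon$.

Let $\varepsilon=\varepsilon(r)\to0$ slowly enough. Then this path converges to $\mathbf P_{0+}$. The initial piece has size at most $\varepsilon$, and its duration tends to zero in probability by (18). Since the limit starts at $0$, restoring this piece does not change the $J_1$ limit.

**The moment condition.** Take $b(r)=(1+r)^p$. The hypotheses give $\mathbb P_z(|X_1|>u)\le Cu^{-p}b(|z|)/a(|z|)$ for all $z$ and all $u\ge\max(1,2|z|)$. So for $|y|\le r$, $r\ge1$ and $M\ge2$,

$$\mathbb P_y(|X_{T_r}|>Mr)\le C(Mr)^{-p}A(r)\le CM^{-p}.$$

This gives (19). ∎

## 7. Chains on the positive integers

### 7.1 Theorems A and B

Assume (1), with $\xi$ drifting to $-\infty$. By [BK, Proposition 3.1 and Lemma 3.2], the rescaled Poissonized chain is $e^{L_n}$ time-changed by the inverse of $\int_0^\cdot a(ne^{L_n(u)})/a(n)\,du$, where $L_n\Rightarrow\xi$. These integrals converge jointly with $L_n$ to $\int_0^\cdot e^{\gamma\xi_u}du$. Stopping when $L_n$ first goes below $\log\varepsilon$, removing the Poisson clock and rescaling gives (B).

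By regular variation of $a$, convergence of $X^n$ under $\mathbb P_n$ is equivalent to having a scaling limit. Theorem 1 therefore gives the equivalences in Theorem A. If $\rho>0$, the limit is a self-similar recurrent extension with invariant measure $x^{\rho-1}dx$. By the classification recalled in Section 1, it is $Z^{(\gamma-\rho)}$. The existence statement is proved in §7.2.

For Theorem B, (1) and (A3) imply (J$_p$) with $K=\{1,\dots,k_0\}$, and $\Psi$ is finite on $[0,p]$. Condition (M$_\theta$) holds whenever $\Psi(\theta)\le0$, because $e^{\theta\xi}$ is then a supermartingale. This includes all small $\theta>0$.

Suppose $\Psi(\theta)=0$ with $0<\theta<p$, and $\xi$ is non-lattice. Under the Esscher transform $\mathbf P^\natural$ with density $e^{\theta\xi_t}$, the process $\xi$ has mean $\Psi'(\theta)\in(0,\infty)$. The renewal theorem [Be, Theorem I.21] gives, as $x\to0$,

$$x^{-\theta}Uf(x)=\mathbf E^\natural\int_0^\infty f(xe^{\xi_t})(xe^{\xi_t})^{\gamma-\theta}dt\to\frac1{\Psi'(\theta)}\int_0^\infty f(z)z^{\gamma-\theta-1}dz.$$

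This is (C$_\theta$). Theorem B now follows from Theorems 1 and 2, taking $\theta=\gamma$ for its second part.

### 7.2 Every recurrent extension occurs

Let $0<\beta<\gamma$ and $\Psi(\beta)\le0$. We construct a chain satisfying (1) whose invariant measure is explicit.

Fix $0<c<\min(\beta,1)$. Put

$$V(x)=\lceil x\rceil^c,\qquad I_k=(k-1,k],\qquad \ell(dx)=x^{-1-\beta}dx.$$

For $k\ge2$, draw $x$ from $\ell(\cdot\mid I_k)$. Let $\varrho$ be the time at which $\int_0^\cdot V(xe^{\xi_u})du$ reaches an independent standard exponential variable. Let $Q(k,\cdot)$ be the law of $\lceil xe^{\xi_\varrho}\rceil$, and set

$$P(k,\cdot)=(1-k^{c-\gamma})\delta_k+k^{c-\gamma}Q(k,\cdot)\qquad(k\ge2).$$

**Verification of (1).** Let $F\in C_b^2(\mathbb R)$, and let $\vartheta$ be the first passage time of $\xi$ below $-A$. By Dynkin's formula,

$$k^c\,\mathbf E[F(\xi_{\varrho\wedge\vartheta})-F(0)]=\int_0^\infty\mathbf E\Big[\mathcal AF(\xi_{t/k^c})\,e^{-\int_0^{t/k^c}V(xe^{\xi_u})du};\,t/k^c<\vartheta\Big]dt.$$

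Before $\vartheta$ we have $V\ge(ke^{-A}/2)^c$. By dominated convergence, the right side tends to $\mathcal AF(0)$.

Apply this to a function with values in $[0,1]$ that equals $1$ below $-A$ and $0$ above $-A/2$. We get

$$\limsup_k k^c\,\mathbf P(\vartheta<\varrho)\le\Pi((-\infty,-A/2]).$$

Letting $A\to\infty$ gives

$$k^c\,\mathbf E[F(\xi_\varrho)-F(0)]\to\mathcal AF(0).\tag{20}$$

If $F$ is constant near $\pm\infty$, replacing $\xi_\varrho$ by $\log(\lceil xe^{\xi_\varrho}\rceil/k)$ changes $F$ by $O(1/k)=o(k^{-c})$. So (1) holds with $a_k=k^\gamma$.

**Verification of (A3).** Choose $F\in C_b^2$ with $F(0)=1$, $F(u)\le e^{\beta u}$, and $F=0$ above $\log2$. Optional stopping gives $\mathbf Ee^{\beta\xi_\varrho}\le1$. By (20),

$$k^c\,\mathbf E[e^{\beta\xi_\varrho};\xi_\varrho>\log2]\le k^c\big(1-\mathbf EF(\xi_\varrho)\big)=O(1).$$

So (A3) holds with exponent $\beta$. Also $Q(k,1)>0$ for every $k\geq2$. Under (1) and (A3), with $\xi$ drifting to $-\infty$, an accessible state $1$ is hit almost surely [BK, Lemma 4.1].

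**The invariant measure.** For $k\ge2$ let $\pi(k)=k^c\ell(I_k)$. This is a finite measure, since $c<\beta$. Let $\widehat Q$ be the restriction of $Q$ to $\{2,3,\dots\}$. For $l\ge2$,

$$\pi\widehat Q(l)\le\int_0^\infty dt\int_0^\infty\ell(dx)\,V(x)\,\mathbf E\Big[(V1_{I_l})(xe^{\xi_t})\,e^{-\int_0^tV(xe^{\xi_u})du}\Big].$$

Substitute $z=xe^{\xi_t}$ and reverse the increments of $\xi$ on $[0,t]$. The right side becomes

$$\int_{I_l}V(z)\,\ell(dz)\ \mathbf E\int_0^\infty e^{\beta\xi_t}\,V(ze^{-\xi_t})\,e^{-\int_0^tV(ze^{-\xi_u})du}\,dt.$$

The expectation is that of the supermartingale $e^{\beta\xi}$ at a randomized stopping time, so it is at most $1$. Thus $\pi\widehat Q\le\pi$.

Since state $1$ is hit almost surely and $\pi$ is finite, $\pi\widehat Q^n\to0$. Therefore

$$\pi=\sum_{n\ge0}(\pi-\pi\widehat Q)\widehat Q^n.$$

Let $P(1,\cdot)$ be proportional to $\pi-\pi\widehat Q$. The chain is then irreducible, and for $k\ge2$,

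$$\mu(k)\propto k^{\gamma-c}\pi(k)\sim k^{\gamma-\beta-1}.$$

So (R) holds with $\rho=\gamma-\beta$. Condition (T) holds by Lemma 4. The limit is $Z^{(\beta)}$, which completes the proof of Theorem A. ∎

### 7.3 Positive recurrence cannot replace (T)

Let $N_i=2^{2^i}$ for $i\ge0$. From a state $k\in(N_{i-1},N_i]$, jump to $N_i$ with probability $1/(k\log k)$, and otherwise to $k-1$. Put $P(2,1)=1$ and $P(1,k)=2^{-k}$. This chain is irreducible and satisfies (1) with $a_n=n$ and $\xi_t=-t$. Thus $Y_t=(1-t)^+$.

The probability of descending from $N_i$ to $N_{i-1}$ without a reset is

$$\prod_{N_{i-1}<k\le N_i}\Big(1-\frac1{k\log k}\Big)\to\frac12 .$$

Hence $\mathbb E_k\tau=O(k^2)$, and the chain is positive recurrent.

Start it from $n=N_i$. With probability tending to $1/2$, it is reset before reaching $\sqrt n$, and the reset occurs from a level $o(n)$. It is then near $n/2$ at time $3n/2$, whereas $Y_{3/2}=0$.

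So neither the chain nor the chain stopped on a finite set converges to $Y$. This answers Questions 6.1 and 6.2 of [BK] in the negative.

## 8. Examples

**Fragmentation–coagulation.** Consider the block-counting chain of [BK, §5.3], for which the authors suggested that the limit may restart from $0$. There $\gamma=1$, (A3) holds with $p=1$, all jumps have finite mean, and $\xi$ is non-lattice. If $\xi$ drifts to $-\infty$ and $\Psi(1)>0$, then $\Psi$ has a root $\theta\in(0,1)$. By Theorem B, the chain converges to $Z^{(\theta)}$, which restarts continuously.

**Lamperti's problem.** Let $X$ be irreducible on $\mathbb N$, with square-integrable increments $\Delta_n$ from each state $n$. Assume that

$$n\mathbb E\Delta_n\to c,\qquad \mathbb E\Delta_n^2\to\sigma^2>0,\qquad \mathbb E[\Delta_n^2;|\Delta_n|>\varepsilon n]\to0\quad(\varepsilon>0).$$

Taylor's formula gives (1) with $a_n=n^2$. The process $Y$ is $\sigma$ times a Bessel process of dimension $\delta=1+2c/\sigma^2$, absorbed at $0$. Chebyshev's inequality gives (J$_2$). The chain converges from all starting points, in every dimension $\delta$:

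- For $\delta\ge2$, use [BK, Theorem 1] and Theorem 3.
- For $0<\delta<2$, Theorem 2(ii) with $\theta=2-\delta$ gives the reflected process.
- For $\delta\le0$, (T) holds and $\limsup_n\mathbb E_n[X_1^2-n^2]\le0$. So either the chain is positive recurrent or $\mathbb E_1X_k^2=o(k)$. Theorem 1(c) gives the absorbed process.

Bessel limits under related hypotheses appear in [L, DKW]. For $0<\delta<2$, Theorem 2 also decides convergence after any change of finitely many transition laws that preserves irreducibility.

**Perturbed stable walks.** Let $X$ be irreducible on $\mathbb Z$. Outside a finite set, let its increments have a fixed centred law attracted to a stable law of index $\gamma\in(1,2)$ with jumps of both signs. Then (B) and (H) hold, and (J$_p$) holds for every $p<\gamma$.

The Green function of $Y$ is $k(-x)+k(y)-k(y-x)$, where $k(z)=c_{\operatorname{sign}z}|z|^{\gamma-1}$ with $c_\pm>0$. Hence $Uf(x)=k(-x)\int f+O(|x|)$ for $f\in C_c(E^*)$, which is (C$_{\gamma-1}$). Letting $y\to\infty$ shows that $k(-Y)$ is a supermartingale, which gives (M$_{\gamma-1}$).

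So a scaling limit exists if and only if $\nu\in\mathrm{RV}(\beta,j)$ with $0<\beta<\gamma-1$, or $\bar\nu=o(h)$. In the second case $m$ is a multiple of Lebesgue measure, and the limit is the unperturbed stable process. The theorem of [DIP] gives sufficient conditions for symmetric limits and one perturbed site. Here we also obtain necessity, asymmetric limits and the critical tail index $\gamma-1$.

**Attractive walks in $\mathbb Z^d$.** Let $d\ge2$ and $0<d+2c<2$. Let $X$ be irreducible, with bounded steps of mean $cy/|y|^2+o(1/|y|)$ and covariance $\mathrm{Id}+o(1)$. Diffusion approximation away from $0$ gives (B) for

$$dY=dB+cY|Y|^{-2}dt.$$

The radius is a Bessel process of dimension $d+2c$. This gives (H) and (M$_\theta$) with $\theta=2-d-2c$.

From $x$, the process reaches radius $\eta>|x|$ with probability $(|x|/\eta)^\theta$. Its angle is an independent spherical Brownian motion run with the clock $\int|Y|^{-2}dt$. Conditionally on reaching radius $\eta$, this clock diverges as $x\to0$, so the hitting point becomes uniform. This proves (C$_\theta$). By Theorem 2(ii), the walk satisfies an invariance principle through all its visits to the singularity, with no rate required in the error terms.
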